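# A Sharp Constant for Counting the Components of a Semi-Algebraic Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of connected components of a subset of $\mathbb R^n$ cut out by polynomial equations and $s$ strict inequalities, all with exponents in a lattice polytope $Q$:

1. For fixed $Q$ and growing $s$, there are at most $(2^{-n}+o(1))\binom sn\mathrm{Vol}_n(Q)$ components. This improves the leading term of Rojas's bound by a factor of $4^nn!$. For dense polynomials it is a factor of $2^n$ below the tight bound for all strict sign conditions together.
2. The constant $2^{-n}$ is optimal, as is its analogue on varieties of every positive dimension. It is attained in every even degree, and for some dilate of every $Q$.
3. For all $n$ and $s$ there are at most $\frac12\sum_{j\le n}\binom{n+s}{j}\mathrm{Vol}_n(Q)$ components. This improves Rojas's bound whenever $s\geq1$.

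## 1. Introduction and Main Results

The components of a set $\{g_1>0,\dots,g_s>0\}$ are usually bounded by counting all the regions into which the hypersurfaces $g_i=0$ divide space. We show that this loses a factor of $2^n$, and that in general no more can be saved.

Normalize $\mathrm{Vol}_n$ so that the standard simplex $\Delta_n$ has volume $1$. Throughout, $Q\subset\mathbb R^n_{\ge0}$ is a lattice polytope containing $\Delta_n$. The polynomials $f_1,\dots,f_p,g_1,\dots,g_s\in\mathbb R[x_1,\dots,x_n]$ are **supported in** $Q$, meaning that all their exponent vectors lie in $Q$. We put
$$S:=\{x\in\mathbb R^n\mid f_1=\dots=f_p=0,\ g_1>0,\dots,g_s>0\},$$
and write $b_0(S)$ for its number of connected components. Finally, $X\subseteq\mathbb C^n$ is the complex zero set of $f_1,\dots,f_p$.

### 1.1. The Optimal Leading Term

Polytopal bounds on $b_0$ begin with Benedetti, Loeser and Risler [BLR], who treated certain algebraic sets. Rojas [Ro, Main Theorem 1] proved that in general
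$$b_0(S)\le\min\Big\{n+1,\frac{s+1}{s-1}\Big\}2^ns^n\,\mathrm{Vol}_n(Q)\quad(s>0),\qquad b_0(S)\le2^{n-1}\mathrm{Vol}_n(Q)\quad(s=0).\tag{1}$$

For polynomials of degree at most $d$, that is, for $Q=d\Delta_n$, there is a long line of bounds covering all sign conditions at once [Wa, BPR1, BPR2, BB, RW]. The sharpest for large $s$ is due to Basu, Pollack and Roy [BPR2]. The part of their bound belonging to strict sign conditions is $d^n\binom sn+O(s^{n-1})$, and products of linear forms attain it. Our first theorem shows that a single sign condition can account for only a $2^{-n}$ fraction of this.

**Main Theorem 1.** *Let $1\le m\le n$ and $s\ge1$, and suppose $\dim X\le m$. (One may always take $m=n$.) Then*
$$b_0(S)\le\left\lfloor\frac{\mathrm{Vol}_n(Q)}{2^m}\right\rfloor\binom sm+C_Q\,s^{\,m-\frac1{m+6}},$$
*where $C_Q$ depends only on $Q$. The same bound holds for the sum of the Betti numbers of $S$.*

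No smoothness, compactness or genericity is assumed.

**Main Theorem 2.** *In each of the following cases, and for every $s\geq1$, there is a system with $\dim X=m$ and*
$$b_0(S)\ge\left\lfloor\frac{\mathrm{Vol}_n(Q)}{2^m}\right\rfloor\binom{s-1}m.$$

*(a) $1\le m\le n$ and $Q=2P$, where $P\supseteq\Delta_n$ is a lattice polytope with a regular unimodular triangulation.*

*(b) $m=n=2$ and $Q=d\Delta_2$ with $d\equiv1\pmod4$.*

Case (a) includes $d\Delta_n$ for even $d$ and all boxes with even side lengths. It also includes some dilate of every $Q$, since every lattice polytope has a dilate with a regular unimodular triangulation [KKMS, Ch. III].

**Corollary 1.** *Fix $n$ and an even $d\geq 2$. As $s\to\infty$, the largest number of connected components of a subset of $\mathbb R^n$ defined by $s$ strict inequalities of degree at most $d$ is*
$$(1+o(1))\,\frac{(sd/2)^n}{n!}.$$

The reason for the factor $2^n$ is as follows. When $S$ has many components, the excluded regions $\{g_i\le0\}$ must behave like thin slabs. We show that the lowest point of almost every component is a corner of a combinatorial cube formed by $n$ such slabs. Each cube uses up $2^n$ roots of a system that has at most $\mathrm{Vol}_n(Q)$ of them.

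### 1.2. An Explicit Bound for Every $n$ and $s$

Our last theorem has no error term.

**Main Theorem 3.** *For all $n\geq1$ and $p,s\ge0$,*
$$b_0(S)\le\beta(n,s)\,\mathrm{Vol}_n(Q),\qquad\text{where}\quad\beta(n,s):=\frac12\sum_{j=0}^n\binom{n+s}j.$$

The error term in Main Theorem 1 depends on $Q$. So our results do not determine the least $c(n,s)$ such that $b_0(S)\le c(n,s)\mathrm{Vol}_n(Q)$ for all $Q$ simultaneously. They give $2^{-n}\binom{s-1}n\le c(n,s)\le\beta(n,s)$ and leave the following open.

**Problem 1.** For fixed $n$, is $c(n,s)\sim2^{-n}\binom sn$ as $s\to\infty$? ∎

Section 2 compares our bounds with earlier ones. Sections 3–5 prove the three theorems in turn.

## 2. Comparing the New Bounds with the Old

### 2.1. Many Inequalities

**Example 1 (Total Degree).** For $Q=d\Delta_n$, the coefficient of $s^n$ in each bound is as follows.

| Source | Coefficient of $s^n$ |
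|---|---|
| [Ro] | $(2d)^n$ |
| [BPR1] | $4^nd(2d-1)^{n-1}/n!$ |
| [BPR2], all sign conditions | $(2d)^n/n!$ |
| [BPR2], strict sign conditions | $d^n/n!$ |
| Main Theorem 1 | $\lfloor(d/2)^n\rfloor/n!$ |

For plane quintics the true maximum is $(6+o(1))\binom s2$, by Main Theorems 1 and 2(b). Squares of conics give only $(4+o(1))\binom s2$. ∎

**Example 2 (Boxes).** If every variable has degree at most $d$, with $d$ even, then $\mathrm{Vol}_n(Q)=n!\,d^n$. The maximum of $b_0(S)$ is then asymptotic to $(sd/2)^n$, whereas (1) is asymptotic to $n!(2sd)^n$. ∎

### 2.2. Few Inequalities

We will see in Section 5 that $2\beta(n,s)$ is the complete homogeneous symmetric polynomial of degree $n$ evaluated at $(2,1,\dots,1)\in\mathbb R^{s+1}$. Hence $\beta(n,s)\le\frac12(s+2)^n\le2^{n-1}s^n$ for $s\ge2$, while $\beta(n,1)=2^n-\frac12$. So Main Theorem 3 is strictly better than (1) for every $s\ge1$. For $s=n$ it replaces a coefficient larger than $(2n)^n$ by one smaller than $4^n$.

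For $s=0$ the two bounds agree, and little can be gained.

**Example 3 (No Inequalities).** The hypersurface $x_1\cdots x_n=1$ has $2^{n-1}$ components. The convex hull of $\Delta_n$ and $(1,\dots,1)$ has volume $n$. Thus $2^{n-1}/n\le c(n,0)\le2^{n-1}$. ∎

## 3. Cubes and Proving Main Theorem 1

In this section all implied constants depend only on $Q$. We use the following published results.

**Bernstein's Theorem** [Be, LW]. *A system of $N$ polynomials supported in lattice polytopes $P_1,\dots,P_N\subset\mathbb R_{\ge 0}^N$ has at most $\mathrm{MV}(P_1,\dots,P_N)$ isolated roots in $(\mathbb C^*)^N$. Here the mixed volume is normalized by $\mathrm{MV}(P,\dots,P)=\mathrm{Vol}_N(P)$. If every $P_i$ contains the origin, the bound holds in $\mathbb C^N$.*

**The Basu–Pollack–Roy Bound** [BPR1]. *Let $Z\subseteq\mathbb R^N$ be an algebraic set of dimension $k$, defined in degree at most $d$. The $i$-th Betti numbers of the realizations on $Z$ of all sign conditions of $s$ polynomials of degree at most $d$ sum to at most $\sum_{j=0}^{k-i}\binom sj4^jd(2d-1)^{N-1}$.*

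**The Sharir–Zahl Theorem** [SZ, Thm. 1.1 and Sec. 2]. *Given $r$ real algebraic plane curves of degree at most $D$, no two with a common component, one can delete finitely many points from each curve, $O_D(r^{3/2}\log^{O_D(1)}r)$ in total, so that any two remaining connected pieces of different curves meet at most once.*

We also use Hardt's theorem [BCR, Sec. 9.3]: a semi-algebraic family contains only finitely many homeomorphism types. So a set described by a formula of bounded size and degree has $O(1)$ ends, has Betti numbers $O(1)$, and has $O(1)$ points if it is finite.

### 3.1. Reducing to a Smooth Arrangement

Replacing the $f_i$ by a basis of their span, we may assume $p=O(1)$. Let $Y$ be the set of points of $X$ at which $X$ is not a smooth variety of dimension $m$. Then $\dim Y<m$, and $Y$ is defined by real polynomials of degree $O(1)$. Let $u$ be the sum of their squares.

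By the Basu–Pollack–Roy bound, only $O(s^{m-1})$ components of $S$ meet $Y$. The same bound shows that the higher Betti numbers of $S$ are $O(s^{m-1})$. It therefore suffices to count the components of $S$ that avoid $Y$. We identify $(X\setminus Y)\cap\mathbb R^n$ with
$$M:=\{(x,t)\in\mathbb R^{n+1}\mid f_1(x)=\dots=f_p(x)=0,\ t\,u(x)=1\}.$$
This is an algebraic set and, unless empty, a smooth $m$-manifold.

Choose a point in each component to be counted. Replace each $g_i$ by $g_i-\eta_i$, where the $\eta_i>0$ are generic and so small that the new $g_i$ remain positive at the chosen points. The closed set
$$T:=\{x\in M\mid g_1\ge0,\dots,g_s\ge0\}$$
lies in $S$ and contains the chosen points. So it suffices to bound $b_0(T)$.

For $J\subseteq\{1,\dots,s\}$ put $Z_J:=\{x\in M\mid g_j(x)=0\text{ for all }j\in J\}$. By Sard's theorem, the differentials of the $g_j|_M$, $j\in J$, are independent along $Z_J$. Hence $Z_J$ is a manifold of dimension $m-|J|$, and it is empty when $|J|>m$. Moreover,
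$$|Z_I|\le\mathrm{Vol}_n(Q)\qquad\text{whenever }|I|=m.\tag{2}$$
Indeed, since $\dim X\le m$ and the $\eta_i$ are generic, the polynomials $f_1,\dots,f_p$ and $g_i$ $(i\in I)$ have finitely many common complex zeros. These are isolated zeros of $n$ generic linear combinations of the same polynomials, so Bernstein's theorem applies.

Let $\varphi$ be the squared distance from a generic point of $\mathbb R^{n+1}$. It is proper and is a Morse function on each $Z_J$. It therefore has $O(1)$ critical points on each $Z_J$.

### 3.2. Vertices, Edges and Cubes

For $|I|=m$, a **vertex of type $I$** is a point of $Z_I$. For $i\in I$, the set $\{x\in Z_{I\setminus\{i\}}\mid g_i(x)\le0\}$ is a $1$-manifold with boundary $Z_I$. Its components with nonempty boundary are the **edges of type $I$ and color $i$**. Each edge is a compact arc or a ray. Note that edges run into the excluded regions, not along $T$.

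Every vertex $w$ of type $I$ is an endpoint of exactly one edge of each color $i\in I$. Let $\sigma_iw$ be the other endpoint, with $\sigma_iw:=w$ for a ray. Each $\sigma_i$ is an involution of $Z_I$. The vertices and edges of type $I$ form a graph $\Gamma_I$, and distances between vertices are always measured in this graph.

An edge of type $I$ and color $i$ is **flawed** if it is a ray or contains a critical point of $\varphi|_{Z_{I\setminus\{i\}}}$. A vertex $w$ of type $I$ is **regular** if:

* **(R1)** no edge at $w$ is flawed;
* **(R2)** for all distinct $i,j\in I$ we have $\sigma_i\sigma_jw=\sigma_j\sigma_iw$, and exactly one term of the cyclic sequence $\varphi(w),\varphi(\sigma_iw),\varphi(\sigma_j\sigma_iw),\varphi(\sigma_jw)$ exceeds both of its neighbors.

Regularity depends only on $\varphi$ and the $g_i$ with $i\in I$.

**Lemma 1.** *Suppose every vertex within distance $m$ of $v\in Z_I$ is regular. Then the component of $v$ in $\Gamma_I$ has exactly $2^m$ vertices. At exactly one of them is $\varphi$ larger than at all neighboring vertices.*

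**Proof:** For $A\subseteq I$, let $\sigma_Av$ be the result of applying the $\sigma_i$, $i\in A$, to $v$. By (R2) the order is irrelevant, so $\sigma_i\sigma_Av=\sigma_{A\triangle\{i\}}v$. The points $\sigma_Av$ thus exhaust the component of $v$.

Put $\psi(A):=\varphi(\sigma_Av)$, a function on the vertices of an $m$-cube. By (R1), $\psi$ takes different values at adjacent vertices. By (R2), it has a unique local maximum on every $2$-face.

We claim that $\psi$ has a unique local maximum on the whole cube. The argument is Newman's diamond lemma [Ne]; see also [HSLW]. We show, by descending induction on $\psi(A)$, that all maximal ascending paths from $A$ end at one vertex $e(A)$. Suppose two such paths begin with steps to $A'\ne A''$. Within the $2$-face containing $A,A',A''$, both $A'$ and $A''$ can ascend to the local maximum $B$ of that face. By induction, $e(A')=e(B)=e(A'')$, as required. The function $e$ is constant along edges, hence constant, and the claim follows.

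Finally, suppose $\sigma_Av=\sigma_{A'}v$. Then $\psi(A\triangle B)=\psi(A'\triangle B)$ for every $B$. So translation by $A\triangle A'$ preserves $\psi$ and must fix its unique local maximum. Hence $A=A'$. ∎

To find regular vertices, we keep track of how the other polynomials interfere. For a vertex $v$ of type $I$, put $U_0(v):=\{v\}$. For $t\ge1$, let $U_t(v)$ be the union of the edges of $\Gamma_I$ incident to vertices at distance less than $t$ from $v$. Define the **conflict set**
$$K_t(v):=\{k\notin I\mid g_k\le0\text{ somewhere on }U_t(v)\}.$$
We call $|K_0(v)|$ the **depth** of $v$. The vertices in $T$ are exactly those of depth $0$.

### 3.3. Vertices Without Conflicts

The next lemma is the heart of the proof. It reduces to showing that two-sided regions are scarce, a theme studied for planar unions in [AEHS].

**Lemma 2.** *Let $R\subseteq\{1,\dots,s\}$ have $r$ elements. There are $O(r^{m-1/3})$ irregular vertices $w$ whose type is contained in $R$ and which satisfy $K_3(w)\cap R=\emptyset$.*

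**Proof:** Discard all indices outside $R$. Call an edge of type $I$ **clean** if $g_k>0$ on it for every $k\notin I$. For the vertices $w$ in question, all edges of $U_3(w)$ are clean.

Distinct clean edges on one curve $Z_{J'}$, $|J'|=m-1$, are disjoint. Each such curve has $O(1)$ ends and critical points, so it carries $O(1)$ flawed clean edges. Hence only $O(r^{m-1})$ of our vertices have a flawed edge in $U_3(w)$, and we discard them. This settles the case $m=1$.

Each remaining $w$ violates (R2) for some colors $i,j$. Write its type as $J\cup\{i,j\}$. There are $O(r^{m-2})$ choices of $J$, so it suffices to fix $J$ and prove a bound of $O(r^{5/3})$. Put
$$\Sigma:=Z_J,\qquad\gamma_j:=Z_{J\cup\{j\}},\qquad F_j:=\{x\in\Sigma\mid g_j(x)\le0\}\qquad(j\notin J).$$
Each $F_j$ is a surface with boundary $\gamma_j$.

*Step 1: Cutting $F_j$.* The **chords** of $F_j$ are the compact clean edges of color $j$ and type $J\cup\{i,j\}$, as $i$ varies. Such a chord lies on $\gamma_i$ and meets $\gamma_j$ transversally, exactly at its two endpoints. By cleanness, the chords of $F_j$ are pairwise disjoint.

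Drop the components of $F_j$ containing no chord, and cut the rest along all chords. A chord on $\gamma_i$ yields two **sides**, positive and negative according to the sign of $g_i$ next to them. For a resulting connected piece $\Pi$, let $c(\Pi)\ge1$ be its number of sides and $\chi(\Pi)\le1$ its Euler characteristic. Each cut raises the total Euler characteristic by one and creates two sides. Since the Betti numbers of $F_j$ are $O(1)$,
$$\sum_\Pi\big(c(\Pi)-2\chi(\Pi)\big)=O(1).\tag{3}$$

The summand is $-1$ when $(c,\chi)=(1,1)$, is $0$ when $(c,\chi)=(2,1)$, and is at least $c/3$ otherwise. Only $O(1)$ pieces are noncompact, because $F_j$ has $O(1)$ ends. A compact piece with $\chi=1$ is a disc. Call it a **digon** if $c=1$ and a **quadrilateral** if $c=2$.

Let $D_j$ be the number of digons of $F_j$. By (3), all but $O(1+D_j)$ sides belong to quadrilaterals. Only $O(1)$ quadrilaterals contain a critical point of $\varphi|_\Sigma$ or of $\varphi|_{\gamma_j}$. Call the others **good**. Then all but $O(1+D_j)$ sides belong to good quadrilaterals.

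*Step 2: Digons are scarce.* The $\gamma_i$ are algebraic curves of degree $O(1)$ without isolated points, and they have finite pairwise intersections. Under a generic linear projection to $\mathbb R^2$, they map into curves of degree $O(1)$ with no common components. The fibers on each $\gamma_i$ have size $O(1)$, and distinct vertices have distinct images.

Apply the Sharir–Zahl theorem and pull back the deleted points. This marks $O(r^{5/3})$ points on the $\gamma_i$ in such a way that arcs of two different curves, each free of its own curve's marks, share at most one vertex.

A digon of $F_j$ is bounded by a chord on some $\gamma_i$ and an arc of $\gamma_j$, and these share two vertices. So the chord or the arc carries a mark. A mark on $\gamma_i$ lies on at most one clean edge of $\gamma_i$, and that edge is the chord of at most two digons. The mark also lies on the boundary arcs of at most two digons of $F_i$. Therefore $\sum_jD_j=O(r^{5/3})$.

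*Step 3: Good quadrilaterals give (R2).* Let $w\in\gamma_i\cap\gamma_j$, and suppose all edges of $U_3(w)$ are clean and unflawed. The edge from $w$ to $\sigma_jw$ is a chord of $F_j$. Suppose its negative side belongs to a good quadrilateral $\Pi$. We show that $w$ satisfies (R2) for $i,j$.

On leaving this side at $w$, the boundary of $\Pi$ follows $\gamma_j$ along the edge of color $i$. That edge is clean, so no chord ends in its interior. The boundary thus reaches $\sigma_iw$, where it turns onto the negative side of the chord from $\sigma_iw$ to $\sigma_j\sigma_iw$. Likewise, on leaving the first side at $\sigma_jw$, the boundary next meets a side at $\sigma_i\sigma_jw$.

Since $\Pi$ is a disc with two sides, $\sigma_iw$ and $\sigma_i\sigma_jw$ are the two ends of the second side. Hence $\sigma_i\sigma_jw=\sigma_j\sigma_iw$. Both sides are negative, so they come from different chords. Thus $\Pi$ is an embedded disc bounded by four unflawed edges, and near each corner it is the quadrant $\{g_i\le0,\ g_j\le0\}$.

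Call a corner a **top** if $\varphi$ is larger there than at both adjacent corners. A top is a strict local maximum of $\varphi|_\Pi$. At every other point of $\Pi$, some tangent vector pointing strictly into $\Pi$ has $d\varphi>0$. This is because $\varphi$ has no critical point on $\Pi$ or along its edges.

A partition of unity combines these vectors into a smooth inward-pointing vector field on $\Pi$ minus its tops, along which $\varphi$ increases. By compactness, every trajectory tends to a top. The basins of the tops are open, disjoint and cover the connected set $\Pi$. So there is exactly one top, which proves (R2) for $i,j$.

Each side arises in this way from at most two vertices. By Steps 1 and 2, (R2) therefore fails for only $O\big(\sum_j(1+D_j)\big)=O(r^{5/3})$ of our vertices on $\Sigma$. ∎

### 3.4. Most Vertices of $T$ Have Few Conflicts

**Lemma 3.** *For $L\ge2$, all but $O(s^m/L)$ vertices $v\in T$ satisfy $|K_{m+3}(v)|<L^{m+3}$.*

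**Proof:** Let $v\in T$ violate the inequality, and let $t$ be least with $|K_t(v)|\ge L^t$. Then $1\le t\le m+3$, since $K_0(v)=\emptyset$. Every vertex at distance less than $t$ from $v$ lies in $U_{t-1}(v)$, so it has depth less than $L^{t-1}$.

At least $L^t/2$ indices $k$ lie in $K_t(v)\setminus K_{t-1}(v)$. Each such $g_k$ is positive on $U_{t-1}(v)$, so it vanishes somewhere on one of the $O(1)$ edges of $U_t(v)$. On a given edge, different $k$ give different vertices, since no $m+1$ of the $g_i$ vanish together.

So for a constant $c_0>0$, some edge of $U_t(v)$ contains at least $c_0L^t$ vertices (of various types) and has an endpoint of depth less than $L^{t-1}$. Call such an edge **$t$-long** and such an endpoint **shallow**. An edge belongs to $U_t(v)$ for only $O(1)$ vertices $v$. There are $O(s^{m-1})$ curves $Z_J$ with $|J|=m-1$, so it suffices to show that each carries $O(s/L)$ edges that are $t$-long.

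Orient the curve and fix a point $x$ on it. Consider the $t$-long edges through $x$ whose initial endpoint is shallow. Let $w$ be the first of these initial endpoints met on walking backward from $x$. All these edges contain $w$. They have distinct colors, since edges of one color on $Z_J$ are disjoint. So their number is at most one more than the depth of $w$.

The same argument applies to terminal endpoints. Hence each point of the curve lies on $O(L^{t-1})$ edges that are $t$-long. The curve has $O(s)$ vertices by (2). Double counting bounds the number of its $t$-long edges by $O(sL^{t-1}/L^t)=O(s/L)$. ∎

### 3.5. Counting the Components

**Proof of Main Theorem 1:** Put $L:=s^{1/(m+6)}$. We may assume $L\ge2$, since otherwise $s=O(1)$. Put $\rho:=L^{-(m+3)}$, so that $\rho s=L^3$.

Let $\mathcal B$ be the set of irregular vertices $w$ with $|K_3(w)|<1/\rho$. We bound $|\mathcal B|$ by the random sampling method of Clarkson and Shor [CS]. Place each index in $R$ independently with probability $\rho$. A given $w\in\mathcal B$ meets the conditions of Lemma 2 with probability at least $\rho^m(1-\rho)^{1/\rho}\ge\rho^m/4$. Since $\rho s\ge1$, we have $\mathbb E|R|^m=O((\rho s)^m)$. Lemma 2 and Jensen's inequality now give
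$$\rho^m|\mathcal B|=O\big((\rho s)^{m-1/3}\big),\qquad\text{that is,}\qquad|\mathcal B|=O(s^m/L).$$

Call a vertex $v\in T$ **exceptional** if $|K_{m+3}(v)|\ge1/\rho$ or if $v$ is within distance $m$ of a vertex in $\mathcal B$. By Lemma 3 and the last estimate, there are $O(s^m/L)$ exceptional vertices.

Suppose $v\in T$ is not exceptional and $w$ is within distance $m$ of $v$. Then $K_3(w)\subseteq K_{m+3}(v)$ and $w\notin\mathcal B$, so $w$ is regular. Thus Lemma 1 applies to $v$.

Now choose in each component of $T$ a point $v$ minimizing $\varphi$, and let $I:=\{i\mid g_i(v)=0\}$. There are three cases.

* If $|I|<m$, then $v$ is a critical point of $\varphi|_{Z_I}$. This accounts for $O(s^{m-1})$ components.
* Exceptional vertices account for $O(s^m/L)$ components.
* Otherwise $v$ is a non-exceptional vertex. The $g_i$, $i\in I$, are local coordinates at $v$, and minimality gives $\partial\varphi/\partial g_i\ge0$ there. By (R1) these derivatives are positive, and $\varphi$ decreases along every edge leaving $v$. So $v$ is the distinguished vertex in Lemma 1.

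In the last case, different points $v$ of type $I$ lie in different components of $\Gamma_I$, each having $2^m$ vertices. By (2), there are at most $\lfloor\mathrm{Vol}_n(Q)/2^m\rfloor$ such points for each of the $\binom sm$ types. ∎

## 4. Squares and Proving Main Theorem 2

**Sturmfels's Theorem** [St]. *If a lattice polytope $P\subset\mathbb R^n$ has a regular unimodular triangulation, then some $n$ real polynomials supported in $P$ have $\mathrm{Vol}_n(P)$ nondegenerate common real zeros.*

**Proof of Main Theorem 2:** (a) Let $h=(h_1,\dots,h_n)$ be such a system. For small $\varepsilon>0$ there are $\mathrm{Vol}_n(P)$ disjoint open sets, each mapped by $h$ diffeomorphically onto $(-\varepsilon,\varepsilon)^n$.

Choose generic $c_{m+1},\dots,c_n\in(0,\varepsilon)$. Choose affine functions $\ell_1,\dots,\ell_s$ on $\mathbb R^m$ whose zero hyperplanes are in general position and have all their vertices in $(-\varepsilon,\varepsilon)^m$. This arrangement has $\binom{s-1}m$ bounded open cells. Consider the system
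$$h_i^2-c_i^2=0\quad(m<i\le n),\qquad g_j:=\ell_j(h_1,\dots,h_m)^2>0\quad(1\le j\le s).$$
It is supported in $2P$, and $\dim X=m$ because the $c_i$ are generic.

Each of our open sets contains $2^{n-m}$ sheets $h_i=\pm c_i$, and each sheet contains a copy of every bounded cell. Each copy is connected, and is both open and closed in $S$. Hence
$$b_0(S)\ge2^{n-m}\mathrm{Vol}_n(P)\binom{s-1}m=\frac{\mathrm{Vol}_n(Q)}{2^m}\binom{s-1}m.$$

(b) The case $d=1$ is trivial, so let $d=4k+1$ with $k\ge1$. Let $P$ have vertices $(0,0),(d,0),(1,k),(0,k)$. Then $\mathrm{Vol}_2(P)=k(d+1)=\lfloor d^2/4\rfloor$. Like every lattice polygon, $P$ has a regular unimodular triangulation. Part (a) therefore gives polynomials $g_j(x,w)$ whose positivity set has the required number of bounded components. Their monomials $x^aw^b$ satisfy $a+4b\le2d$.

Write $a=a_1+2a_2$ with $a_1\in\{0,1\}$, and replace each $x^aw^b$ by
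$$x^{a_1}y^{a_2}\left(\frac{y-x^2}{\tau}\right)^b.$$
This has degree $\lceil a/2\rceil+2b\le d$ in $(x,y)$. Call the resulting polynomials $G_j$. In the coordinates $(x,w)$ given by $y=x^2+\tau w$, we have $G_j\to g_j$ uniformly on compact sets as $\tau\to0$.

Pick a point in each of the bounded components, and choose $\eta>0$ with every $g_j>2\eta$ at these points. For small $\tau\neq0$, the set $\{G_1>\eta,\dots,G_s>\eta\}$ contains the chosen points. It misses the boundaries of the bounded components, where some $g_j$ vanishes. So it has at least as many components. ∎

## 5. Lagrange Multipliers and Proving Main Theorem 3

We thicken the equations as Milnor does [Mi] and optimize a monomial as Rojas does [Ro]. The saving comes from keeping the inequalities separate, whereas [Ro] multiplies them together. Mixed volumes of Lagrange systems also appear in [LNRW], and a dense analogue of (5) below appears in [NR].

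Let $H_k$ denote the complete homogeneous symmetric polynomial of degree $k$.

**Lemma 4.** *Let $1\le j\le n$ and let $d_1,\dots,d_j$ be positive integers. Let $\mathcal C\subset\mathbb R^n\times\mathbb R^j$ be the convex hull of the origin and the sets $d_iQ\times\{e_i\}$. Then the mixed volume of $j$ copies of $Q\times\{0\}$ and $n$ copies of $\mathcal C$ is $H_{n-j}(d_1,\dots,d_j)\mathrm{Vol}_n(Q)$.*

**Proof:** The mixed volume is $j!\,n!$ times the coefficient of $\tau^j$ in the Euclidean volume of $\mathcal C+\tau(Q\times\{0\})$. The fiber of this body over $t\in\Delta_j$ is $(\tau+\sum d_it_i)Q$. So its Euclidean volume is
$$\frac{\mathrm{Vol}_n(Q)}{n!}\int_{\Delta_j}\Big(\tau+\sum d_it_i\Big)^ndt.$$
Since $\int_{\Delta_j}t^\alpha dt=\alpha!/(|\alpha|+j)!$, the coefficient of $\tau^j$ in the integral is $H_{n-j}(d_1,\dots,d_j)/j!$. ∎

**Proof of Main Theorem 3:** Let $E$ consist of one point from each component of $S$. Choose $\eta,\varrho>0$ so that $g_i>2\eta$ and $|x|^2<\varrho-1$ on $E$. As $A\to\infty$, the compact sets
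$$T_A:=\Big\{x\in\mathbb R^n\ \Big|\ |x|^2+A\sum f_i^2\le\varrho,\ \ g_1\ge\eta,\dots,g_s\ge\eta\Big\}$$
decrease to a subset of $S$. A nested intersection of compact connected sets is connected. So for some large $A$, the points of $E$ lie in distinct components of $T_A$.

Take small generic affine polynomials $\ell_0,\dots,\ell_s$, and put
$$G_0:=\varrho-\tfrac12-|x|^2-A\sum f_i^2+\ell_0,\qquad G_i:=g_i-\tfrac32\eta+\ell_i\quad(1\le i\le s).$$
Then $G_i$ is supported in $d_iQ$, where $d_0=2$ and $d_1=\dots=d_s=1$. The set $W:=\{G_0\ge0,\dots,G_s\ge0\}$ lies in $T_A$ and contains $E$ in its interior. By Sard's theorem, the $G_i$ that vanish at any given point have independent gradients there. The same holds for their restrictions to each coordinate hyperplane.

Let $C$ be a component of $W$ meeting $E$, and put $\mu:=x_1\cdots x_n$. Since $C$ is compact with nonempty interior, $\mu$ attains its maximum and minimum on $C$ at two different points.

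We claim that both points lie in $(\mathbb R^*)^n$. This is clear if $C$ misses the coordinate hyperplanes. If $C$ meets one of them, the independence of gradients on that hyperplane gives a point of it interior to $C$. Then $\mu$ takes both signs on $C$, so neither extreme value is $0$.

At each of the two points, $d\log|\mu|=\sum\lambda_i\,dG_i$, the sum being over the $G_i$ that vanish there. Let $J$ be the set of $i$ with $\lambda_i\ne0$. Then $1\le|J|\le n$, and we obtain a root in $(\mathbb C^*)^n\times(\mathbb C^*)^J$ of
$$G_i(x)=0\quad(i\in J),\qquad\sum_{i\in J}\lambda_i\,x_k\frac{\partial G_i}{\partial x_k}=1\quad(1\le k\le n).\tag{4}$$

On this torus, the derivative of the left-hand sides of (4) with respect to the coefficients of the $\ell_i$ is surjective. Indeed, the constant terms control the first group of equations, and the linear terms of any one $\ell_i$, $i\in J$, control the second. So for generic $\ell_i$, every root of (4) in the torus is nondegenerate. By Bernstein's theorem, multilinearity of mixed volume, and Lemma 4, the number of these roots is at most
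$$\Big(\prod_{i\in J}d_i\Big)\,H_{n-|J|}(d_i:i\in J)\,\mathrm{Vol}_n(Q).\tag{5}$$

Summing (5) over $J$ groups the monomials of $H_n(d_0,\dots,d_s)$ by their supports. Therefore
$$2\,b_0(S)\le H_n(2,1,\dots,1)\,\mathrm{Vol}_n(Q).$$
Finally, $H_n(2,1,\dots,1)=\sum_{j=0}^n\binom{n+s}j$. Both sides satisfy $a(n,s)=a(n,s-1)+a(n-1,s)$, with $a(n,0)=2^n$ and $a(0,s)=1$. ∎
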